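\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\K}{\mathfrak K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sl}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\tor}{\mathfrak t}
\newcommand{\htns}{\mathbin{\hat\otimes}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Def}{Def}

\title[Miniversal Deformations of Infinity Algebras]
{Existence and Bases of Miniversal Deformations of Infinity Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

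\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for an $A_\infty$ or
$L_\infty$ algebra over an arbitrary field to have a miniversal
deformation. The same conditions apply to a codifferential in any
complete filtered graded Lie algebra of characteristic zero. A
miniversal deformation exists precisely when the coboundary operator is
open onto its image. Its base can be taken to be formal precisely when,
in addition, the cohomology has finite type. We also determine which
rings are bases of miniversal deformations of finite dimensional
associative algebras over an algebraically closed field, and do the same
for Lie algebras in characteristic different from two. This yields
rigid associative algebras with nonzero second cohomology in every
characteristic.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine exactly when an infinity algebra has a
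miniversal deformation, and we study which rings can serve as the base
of such a deformation. An infinity algebra is given by a codifferential
$d$ in a complete filtered $\Z_2$-graded Lie algebra $L$, and our
criterion is expressed in terms of the coboundary operator $D=[d,-]$.

Versal families originate with Kuranishi \cite{ku}. His method was
carried over to finite dimensional algebras by Nijenhuis and Richardson
\cite{nr}, and to differential graded Lie algebras by Goldman and Millson
\cite{gm} (see also \cite{ma}). Schlessinger \cite{sc} treated functors of
Artin rings with finite dimensional tangent space. Miniversal
deformations of Lie algebras with finite dimensional second cohomology
were constructed by Fialowski \cite{fi} and by Fialowski and Fuchs
\cite{ff}.

For an infinity algebra the tangent space is usually infinite
dimensional, even when the algebra is not. The base is then not
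Noetherian, and it is natural to admit arbitrary nilpotent algebras of
parameters. In this setting Fialowski and Penkava \cite{fp} proved that a
miniversal deformation exists when $L$ has finite type, that is, when all
the quotients $L/L^n$ of the filtration are finite dimensional. In
\cite{fp2}, which deals with finite dimensional examples, the result is
quoted with the hypothesis that the cohomology has finite type. If only
Artinian parameters are admitted, then in characteristic zero the theory
of minimal models shows that no finiteness is needed (see \cite{ko},
\cite{hi}). Derived deformation functors on arbitrary nilpotent algebras
were recently classified by Marlasca Aparicio \cite{mar}. Our question is
a different one, namely when there is a miniversal family.

One might hope that the finiteness hypothesis can simply be dropped, at
least after enlarging the class of bases. This is false. It fails for an
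ordinary Lie algebra of countable dimension, and it fails for a filtered
Lie algebra whose cohomology is zero. The right condition is that $D$ be
\emph{strict}, that is, open onto its image. We prove in Theorem
\ref{main} that a miniversal deformation with a pro-nilpotent base exists
if and only if $D$ is strict. One with a formal base, as in \cite{fp},
exists if and only if for every $n$ there is an $m$ such that
$H(L/L^m)\to H(L/L^n)$ has finite rank. For algebras of countable
dimension, with the topology of pointwise convergence on cochains, this
says exactly that the cohomology is separated and of finite type. For
infinity algebras these statements hold in every characteristic. Once a
continuous contraction has been found, the construction is Kuranishi's.
The arguments concerning strictness are modeled on those used for the
Mittag-Leffler condition in \cite{gr}, \cite{em}.

We then ask what more can be said about the base. For filtered Lie
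algebras of finite type in characteristic zero, every complete Noetherian
local algebra with the given residue field occurs as its even quotient.
For finite dimensional associative algebras over an algebraically closed
field, we prove in Theorem \ref{bases} that the bases are exactly the
complete local rings obtained from schemes of finite type over $\Z$. The
same holds for Lie algebras if the characteristic is not $2$. This is an
instance of Murphy's law in the sense of Vakil \cite{va}, with isomorphism
in place of equivalence up to smooth factors. The proof uses von Staudt's
constructions, as in Mn\"ev's theorem \cite{mn} and its scheme-theoretic
forms \cite{km}, \cite{lv}. For Lie algebras it also uses a reduction to
torus invariant cochains of the kind studied by Carles and Petit
\cite{cp}. Rigid algebras with nonzero second cohomology were found by
Richardson \cite{ri} in the Lie case, and by Gerstenhaber and Schack
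\cite{gs} in the associative case in positive characteristic. Our theorem
gives finite dimensional associative examples in characteristic zero,
where we know of no earlier ones.

We first fix the definitions and study strict differentials. Next we
derive necessary conditions from infinitesimal deformations, and
construct the miniversal deformation when they hold. The last two
sections contain the examples and the results on the base.

\section{Infinity Algebras}

Let $\K$ be a field. Vector spaces and their subspaces are $\Z_2$-graded.
A \emph{filtered space} is a space $L$ with subspaces
$L=L^0\supseteq L^1\supseteq\cdots$ whose intersection is zero, taken as
a basis of neighborhoods of $0$. It has \emph{finite type} if every
$L/L^n$ has finite dimension, and \emph{countable type} if every $L/L^n$
has at most countable dimension.

For $L$ complete and $V$ any space, put
$L\htns V=\varprojlim\,(L/L^n)\otimes V$. In terms of a homogeneous basis
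$v_a$ of $V$, its elements are the sums $\sum x_a\otimes v_a$ in which,
for each $n$, all but finitely many $x_a$ lie in $L^n$. Thus $L\htns V$
is exact in $V$, and continuous linear and bilinear maps on $L$ extend to
it. For each of its elements there is a smallest subspace $V'\subseteq V$
such that the element lies in $L\htns V'$. We call $V'$ the
\emph{support} of the element.

A \emph{nilpotent algebra} is a graded commutative algebra
$\A=\K\oplus\m$, of any dimension, in which the ideal $\m$ is nilpotent
and odd elements have square zero. It is \emph{infinitesimal} if
$\m^2=0$. We work in either of the following settings.

\smallskip
(I) The field has characteristic zero, $L$ is a complete filtered
$\Z_2$-graded Lie algebra with continuous bracket, and $d$ is an odd
element with $[d,d]=0$. We put $q(\delta)=\frac12[\delta,\delta]$ and
$G(\A)=\exp\bigl((L\htns\m)_\ev\bigr)$, with the adjoint action.

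\smallskip
(II) The field is arbitrary, $\mathcal C$ is the reduced tensor or
symmetric coalgebra of a space $W$, and
$L=\Hom(\mathcal C,W)=\prod_{k\ge1}L_k$, where $L_k$ consists of the maps
with $k$ arguments. Let $\hat\psi$ be the coderivation with components
$\psi$, and put $\varphi\circ\psi=\varphi\hat\psi$. The bracket is the
graded commutator of this product. An $A_\infty$ or $L_\infty$ structure
is an odd element $d$ with $d\circ d=0$. We put
$q(\delta)=\delta\circ\delta$. The group $G(\A)$ consists of the
automorphisms of $\mathcal C\otimes\A$ with components
$\mathrm{pr}_W+\lambda$, where $\lambda\in(L\htns\m)_\ev$, and it acts by
conjugation.

\smallskip
In the symmetric case, odd elements of $W$ have square zero, and
coderivations and automorphisms are obtained from their components by the
usual sums over unshuffles and over partitions of the set of arguments.
These formulas, and the identities between them, have integer
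coefficients. They are therefore valid in every characteristic.

There are two natural filtrations in (II), and our results apply to both.
The \emph{degree filtration} $L^n=\prod_{k>n}L_k$ is the one used in
\cite{fp}, and is available for every $W$. If $W$ has countable
dimension, we may instead exhaust $\mathcal C$ by an increasing sequence
of finite dimensional subspaces $\mathcal C_n$, with $\mathcal C_0=0$, and
let $L^n$ consist of the maps vanishing on $\mathcal C_n$. This
\emph{pointwise filtration} has countable type. For it we have
$L\htns\A=\Hom(\mathcal C,W\otimes\A)$, so that all $\A$-linear infinity
structures on $W\otimes\A$ are taken into account. The two topologies
agree when $W$ is finite dimensional.

Put $D=[d,-]$. Only the topology of $L$ will matter, so we may replace
$L^n$ by $L^n\cap D^{-1}(L^n)$ and assume that $D(L^n)\subseteq L^n$. For
$\delta\in(L\htns\m)_\od$ let
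\[
\Phi(\delta)=D\delta+q(\delta).
\]
Then $d+\delta$ is a \emph{deformation} of $d$ over $\A$ when
$\Phi(\delta)=0$. We write $\MC(\A)$ for the set of such $\delta$, and
$\Def(\A)=\MC(\A)/G(\A)$. Besides functoriality in $\A$, we use only the
following properties, which are immediate in both settings.
\begin{itemize}
\item[(P1)] If $\delta-\delta'\in L\htns J$ for an ideal $J\subseteq\m$,
then $q(\delta)-q(\delta')\in L\htns\m J$.
\item[(P2)] $D\Phi(\delta)=-[\delta,\Phi(\delta)]$.
\item[(P3)] The functor $G$ preserves surjections. If $N\subseteq\m$ is a
subspace with $\m N=0$, then the kernel of $G(\A)\to G(\A/N)$ acts
precisely by the translations $\delta\mapsto\delta+D\lambda$ with
$\lambda\in(L\htns N)_\ev$.
\end{itemize}

A \emph{base} is an inverse system $R=(R_i)$ of nilpotent algebras over a
directed set. A deformation with base $R$ is a compatible family
$\delta=(\delta_i)$ with $\delta_i\in\MC(R_i)$. Each morphism $f$ in
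$\Hom(R,\A)=\varinjlim\Hom(R_i,\A)$ induces an element
$f_*\delta\in\MC(\A)$. The base is \emph{formal} if it is a sequence
$(R_n)$ with $R_n=R_{n+1}/\m^n$. We identify a complete local algebra
with the sequence of its quotients by the powers of its maximal ideal,
and we write $\K[[\HH]]$ for the sequence $\K[\HH]/(\HH)^n$.

A deformation $\delta$ with base $R$ is \emph{miniversal} if the following
two conditions hold.
\begin{itemize}
\item[(M1)] The map $\Hom(R,\A)\to\Def(\A)$ is bijective for every
infinitesimal algebra $\A$.
\item[(M2)] Let $\B\to\A$ be a surjection of nilpotent algebras, and let
$\delta'\in\MC(\B)$ have image $\delta'_\A$. If
$g\delta'_\A=f_*\delta$ with $g\in G(\A)$ and $f:R\to\A$, then $g$ and
$f$ have lifts $\tilde g$ and $\tilde f$ to $\B$ such that
$\tilde g\delta'=\tilde f_*\delta$.
\end{itemize}
Applying (M2) repeatedly, we see that every deformation with a nilpotent
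or formal base is equivalent to one induced from $\delta$. So a
miniversal deformation with formal base is miniversal in the sense of
\cite{fp}, \cite{fp2}. Our nonexistence results use only (M1), and hence
apply to that definition as well. A \emph{universal infinitesimal
deformation} is a deformation over a single infinitesimal algebra which
satisfies (M1).

\section{Strict Differentials}

Let $Z$ and $B$ be the kernel and image of $D$. Let $H(L)=Z/B$, and let
$H(L)^n$ be the image of $Z\cap L^n$. We say that $H(L)$ has \emph{finite
type} if every $H(L)/H(L)^n$ is finite dimensional. The $H(L)^n$ have zero
intersection exactly when $B$ is closed. We call $D$ \emph{strict} if for
every $n$ there is an $m$ such that
\[
B\cap L^m\subseteq D(L^n).
\]

\begin{lma}\label{approx}
Suppose that for every $n$ there is an $m(n)$ such that $B\cap L^{m(n)}$
lies in the closure of $D(L^n)$. Then $D$ is strict.
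\end{lma}
\begin{proof}
We may assume that $m(n)\ge n$. Given $b\in B\cap L^{m(n)}$, choose
successively $y_k\in L^k$, for $k\ge n$, such that
$b-D(y_n+\cdots+y_k)\in L^{m(k+1)}$. The series $\sum y_k$ converges in
$L^n$, and $b=D(\sum y_k)$.
\end{proof}

\begin{lma}\label{split}
If $D$ is strict, then $B$ is closed, and there are a continuous even
projection $\pi$ and a continuous odd operator $h$ on $L$ such that
\[
1=\pi+Dh+hD,\qquad \pi D=D\pi=0,\qquad \pi h=h\pi=h^2=0.
\]
In particular $hDh=h$, and the closed subspace $H=\pi(L)$ is
topologically isomorphic to $H(L)$.
\end{lma}
\begin{proof}
Every closed subspace $X$ of a complete filtered space $Y$ has a closed
complement for which both projections preserve the filtration. Indeed,
choose a complement $X_n$ of $X\cap Y^{n+1}$ in $X\cap Y^n$, and enlarge
it to a complement $X_n\oplus X'_n$ of $Y^{n+1}$ in $Y^n$. Then
$Y=\prod(X_n\oplus X'_n)$ and $X=\prod X_n$.

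Split $L=Z\oplus Y$ in this way. The map $D:Y\to B$ is a continuous
bijection, and strictness says that its inverse is continuous. Thus $B$
is complete, hence closed, and we can split $Z=B\oplus H$. Let $\pi$ be
the projection onto $H$. Let $h$ be the inverse of $D$ on $B$, and zero
on $H\oplus Y$.
\end{proof}

For spaces of countable type the open mapping theorem is available.

\begin{lma}\label{baire}
If $L$ has countable type and $B$ is closed, then $D$ is strict.
\end{lma}
\begin{proof}
Fix $n$, and let $M$ be the closure of $D(L^n)$. There are finite
dimensional subspaces $F_j$ with $L=\bigcup_j(F_j+L^n)$. Then $B$ is the
union of the closed subspaces $D(F_j)+M$. Since $B$ is complete and
metrizable, one of these is open in $B$ by Baire's theorem. It contains
$M$ as a closed subspace of finite codimension, so $M$ is open in $B$.
Now apply Lemma \ref{approx}.
\end{proof}

\begin{lma}\label{rank}
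The operator $D$ is strict and $H(L)$ has finite type if and only if for
every $n$ there is an $m\ge n$ such that $H(L/L^m)\to H(L/L^n)$ has
finite rank.
\end{lma}
\begin{proof}
The image of $H(L)$ in $H(L/L^n)$ is $H(L)/H(L)^n$. Suppose that $D$ is
strict, and choose $m\ge n$ with $h(L^m)\subseteq L^n$. If $Dx\in L^m$,
then $x=\pi x+Dhx+hDx$ has the same class in $H(L/L^n)$ as the cocycle
$\pi x$. So the image of $H(L/L^m)$ is $H(L)/H(L)^n$, which proves one
implication.

Conversely, the rank condition shows that $H(L)$ has finite type. It also
shows that, for fixed $n$, the images of the spaces $H(L/L^m)$ in
$H(L/L^n)$ are constant from some $m$ on. Take this $m$, and let
$Dx\in L^m$. For every $m'\ge m$ we can write $x=x'+y+Dz$ with
$Dx'\in L^{m'}$ and $y\in L^n$. Thus $Dx\in D(L^n)+L^{m'}$ for all $m'$,
and Lemma \ref{approx} applies.
\end{proof}

\section{Infinitesimal Deformations}

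Let $\A=\K\oplus V$ be infinitesimal. By (P1) and (P3), the deformations
over $\A$ are the odd cocycles in $L\htns V$, and two are equivalent when
they differ by a coboundary. The difficulty is that an infinite sum of
coboundaries need not be a coboundary.

\begin{prop}\label{nec}
If a deformation with some base satisfies \textup{(M1)}, then $D$ is
strict. If there is a universal infinitesimal deformation, then in
addition $H(L)$ has finite type.
\end{prop}
\begin{proof}
Suppose that $\delta$, with base $R$, satisfies (M1), and that $D$ is not
strict. Then for some $n$ there are homogeneous elements
$b_j=Dc_j\in L^j$, $j\ge1$, none of which lies in $D(L^n)$. Let $V$ have a
basis $v_j$, with parities chosen so that the cocycle
\[
\beta=\sum_j b_j\otimes v_j\in L\htns V
\]
is odd. If $\beta=D(\sum\lambda_j\otimes v_j)$, then $b_j=D\lambda_j$,
and $\lambda_j\in L^n$ for large $j$. This is impossible, so $\beta$ is a
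nontrivial deformation.

Choose $f:R\to\K\oplus V$ with $f_*\delta$ equivalent to $\beta$. Let
$V_k$ be spanned by the $v_j$ with $j\ge k$. Modulo $V_k$, the cocycle
$\beta$ is the coboundary of $\sum_{j<k}c_j\otimes v_j$. By the
uniqueness in (M1), the composite $R\to\K\oplus V/V_k$ is the
augmentation. Hence $f_*\delta\in L\htns V_k$ for every $k$, so that
$f_*\delta=0$. This contradicts the nontriviality of $\beta$.

Now let $\delta\in L\htns\m$ be a universal infinitesimal deformation. We
have just seen that Lemma \ref{split} applies. The image of $\pi\delta$
in $(L/L^n)\otimes\m$ lies in $F\otimes\m$ for some finite dimensional
subspace $F\subseteq L/L^n$. For homogeneous $x\in H$, take a parameter
$t$ of the opposite parity with $t^2=0$. The deformation $x\otimes t$ is
equivalent to some $f_*\delta$, and applying $\pi$ gives
$x\otimes t=f_*(\pi\delta)$. So the image of $x$ in $L/L^n$ lies in $F$.
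It follows that $H(L)/H(L)^n$ is finite dimensional.
\end{proof}

\section{Construction of the Miniversal Deformation}

Assume that $D$ is strict, and take $\pi$, $h$ and $H$ as in Lemma
\ref{split}. Since $\pi$ and $h$ are continuous, they act on $L\htns\m$
for every nilpotent algebra. Consider the slice
\[
\Sl(\A)=\{\delta\in\MC(\A)\mid h\delta=0\}.
\]

\begin{lma}\label{slice}
Let $\B\to\A$ be a surjection of nilpotent algebras, and suppose that
$\delta\in\MC(\B)$ has image in $\Sl(\A)$. Then $g\delta\in\Sl(\B)$ for
some $g$ in the kernel of $G(\B)\to G(\A)$.
\end{lma}
\begin{proof}
Let $J$ be the kernel of $\B\to\A$, and $\m$ the maximal ideal of $\B$.
Suppose that $h\delta\in L\htns\m^kJ$, as is the case for $k=0$. By (P3),
some element of $G(\B/\m^{k+1}J)$, trivial modulo $\m^kJ$, replaces the
image of $\delta$ by that of $\delta-Dh\delta$. Lift this element to
$G(\B)$ and apply it to $\delta$. Since $hDh=h$, the new $\delta$
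satisfies $h\delta\in L\htns\m^{k+1}J$. The process ends because $\m$ is
nilpotent.
\end{proof}

Next we parametrize the slice. For $x\in(H\htns\m)_\od$, the equation
\[
\delta=x-hq(\delta)
\]
has a unique solution $\delta(x)$, by (P1) and iteration. Put
$\kappa(x)=\pi q(\delta(x))$. Both maps are natural in $\A$.

\begin{lma}\label{kur}
The map $x\mapsto\delta(x)$ is a bijection from the set of zeros of
$\kappa$ onto $\Sl(\A)$, with inverse $\pi$.
\end{lma}
\begin{proof}
If $\delta\in\Sl(\A)$, then
$\delta=\pi\delta+hD\delta=\pi\delta-hq(\delta)$ and
$\pi q(\delta)=-\pi D\delta=0$. Conversely, let $\kappa(x)=0$ and
$\delta=\delta(x)$. Then $h\delta=0$ and $\pi\delta=x$. By (P2),
\[
\Phi(\delta)=(1-Dh)q(\delta)=\kappa(x)+hDq(\delta)
=hD\Phi(\delta)=-h[\delta,\Phi(\delta)].
\]
Hence $\Phi(\delta)$ lies in $L\htns\m^k$ for every $k$, and is zero.
\end{proof}

We can now build the base. Write $H=\prod H_{(n)}$, where $H_{(n)}$ is a
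complement of $H\cap L^{n+1}$ in $H\cap L^n$. Let $F=(F_n)$ be a sequence
of finite dimensional subspaces $F_n\subseteq H_{(n)}$. Let $\{e_i\}$ be
a union of homogeneous bases of the $F_n$, and let $t^i$ be a parameter
whose parity is opposite to that of $e_i$. For $r\ge1$, the element
$x_F=\sum e_i\otimes t^i$ is defined over $\K[t^i]/(t^i)^r$, the free
graded commutative algebra on these parameters truncated in degree $r$.
Let $R_{F,r}$ be the quotient of this algebra by the ideal generated by
the support of $\kappa(x_F)$.

If $\m^r=0$, then $f\mapsto f_*x_F$ identifies $\Hom(R_{F,r},\A)$ with the
set of zeros of $\kappa$ in $(\prod F_n\otimes\m)_\od$. In particular,
for $F\subseteq F'$ and $r\le r'$ there is a unique morphism
$R_{F',r'}\to R_{F,r}$ which carries $x_{F'}$ to $x_F$. We obtain a base
$R=(R_{F,r})$, and the elements $\delta(x_F)$ form a deformation
$\delta^R$ with this base. Every element of
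$H\htns\m=\prod H_{(n)}\otimes\m$ lies in some $\prod F_n\otimes\m$. So
by Lemma \ref{kur}, the map $f\mapsto f_*\delta^R$ is a natural bijection
\begin{equation}\label{rep}
\Hom(R,\A)\cong\Sl(\A).
\end{equation}

Let us check that $\delta^R$ is miniversal. If $\A$ is infinitesimal,
then $\Sl(\A)=(H\htns\m)_\od$. A cocycle $\delta=\pi\delta+Dh\delta$ is
equivalent to exactly one element of this set, namely $\pi\delta$. This
gives (M1). In the situation of (M2), lift $g$ to $g_1\in G(\B)$. The
image of $g_1\delta'$ lies in $\Sl(\A)$, so Lemma \ref{slice} provides
$g_2$, trivial over $\A$, with $g_2g_1\delta'\in\Sl(\B)$. By \eqref{rep}
this element is $\tilde f_*\delta^R$ for a morphism $\tilde f$ which
lifts $f$. Take $\tilde g=g_2g_1$.

Finally, suppose that $H(L)$ has finite type. Then there is a largest
sequence $F$, namely $F_n=H_{(n)}$, and the $t^i$ form a basis of the
continuous dual $\HH=(\Pi H(L))^*$ of the parity reversion of $H(L)$.
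Write $\kappa(x_F)=\sum e_i\otimes\kappa^i$. The $\kappa^i$ are power
series without terms of degree less than $2$, and $R$ may be replaced by
the formal base
\begin{equation}\label{base}
\K[[\HH]]/(\kappa^i).
\end{equation}

We collect what has been proved in our main theorem.

\begin{thm}\label{main}
Let $L$ and $d$ be as in \textup{(I)} or \textup{(II)}.
\begin{itemize}
\item[(a)] There is a miniversal deformation of $d$ if and only if $D$ is
strict.
\item[(b)] The following conditions are equivalent.
\begin{itemize}
\item[(1)] There is a miniversal deformation with a formal base.
\item[(2)] There is a universal infinitesimal deformation.
\item[(3)] The operator $D$ is strict and $H(L)$ has finite type.
\item[(4)] For every $n$ there is an $m\ge n$ such that
$H(L/L^m)\to H(L/L^n)$ has finite rank.
\end{itemize}
The formal base is then unique up to isomorphism, and is given by
\eqref{base}, with one relation for each parameter.
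\item[(c)] If $L$ has countable type, then strictness may be replaced in
\textup{(a)} and \textup{(b)} by the condition that the space of
coboundaries be closed.
\item[(d)] If \textup{(M1)} and \textup{(M2)} are required only for
finite dimensional algebras, then a miniversal deformation always exists.
\end{itemize}
\end{thm}
\begin{proof}
Part (a) follows from Proposition \ref{nec} and the construction above.
In (b), reduction modulo $\m^2$ shows that (1) implies (2). Proposition
\ref{nec} shows that (2) implies (3), and the construction shows that (3)
implies (1). Lemma \ref{rank} is the equivalence of (3) and (4).

Given two miniversal deformations with formal bases, (M2) provides
morphisms between the bases in both directions. By (M1), both composites
induce the identity on $\m/\m^2$, and hence on every $\m^k/\m^{k+1}$. They
are therefore automorphisms, which proves uniqueness.

Part (c) follows from Lemmas \ref{split} and \ref{baire}. For (d), note
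that $L\htns\m=L\otimes\m$ when $\m$ is finite dimensional. We may then
run the construction with the discrete filtration $L^1=0$, for which $D$
is strict and all the $R_{F,r}$ are finite dimensional.
\end{proof}

The theorem of Fialowski and Penkava is the case in which every $L/L^n$
is finite dimensional, so that (4) holds with $m=n$. Part (d), which is
known in characteristic zero, shows that the obstruction in (a) cannot be
seen with Artinian parameters.

\section{Examples}

The first example gives algebras to which the theorem applies although
$L$ does not have finite type. The others show that strictness can fail.

\begin{exm}
We use the degree filtration. Let $d$ be an $A_\infty$ structure such that
the complex $(W,d_1)$ has finite dimensional homology. Then $L/L^n$ has a
finite filtration whose quotients are the complexes
$\Hom(W^{\otimes k},W)$. So $H(L/L^n)$ is finite dimensional, and there is
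a miniversal deformation with a formal base. For a second class of
examples, let $d$ lie in a single $L_k$, as it does for a Lie or
associative algebra of any dimension. Then $D$ is homogeneous, hence
strict, and part (a) applies.
\end{exm}

\begin{exm}
Let $W$ have a basis of even elements $a_r$ and odd elements $b_r$, for
$r\ge2$. Put $d=\sum d_r$, where $d_r\in L_r$ sends $(a_r,\dots,a_r)$ to
$b_r$ and vanishes on all other monomials. This is an $A_\infty$ or
$L_\infty$ structure, according to the choice of $\mathcal C$. If
$\lambda_r\in L_1$ fixes $b_r$ and kills the other basis elements, then
$d_r=-D\lambda_r$. On the other hand, if $\lambda$ has no linear
component, then the value of $D\lambda$ on $r$ copies of $a_r$ does not
involve $b_r$. For the degree filtration, $d_r$ therefore lies in
$B\cap L^{r-1}$ but not in $D(L^1)$. So there is no miniversal
deformation with any base.
\end{exm}

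\begin{exm}
Let $\g$ be the Lie algebra with basis $z,x_1,y_1,x_2,y_2,\dots$ whose
only nonzero brackets are $[x_i,y_i]=y_i$. We use the pointwise
filtration. Let $\lambda_n$ send $z$ to $x_1+\cdots+x_n$ and kill the
other basis elements. Up to sign, the coboundaries $D\lambda_n$ converge
to the $2$-cochain $\varphi$ whose only nonzero values are
$\varphi(z,y_i)=y_i$. But for any linear map $\lambda$ we have
$D\lambda(z,y_i)=\pm[\lambda z,y_i]$, which vanishes for large $i$. Thus
$B$ is not closed, and there is no miniversal deformation with any base.
\end{exm}

\begin{exm}
In setting (I), let $L=\K\epsilon\oplus\K d\oplus X\oplus Y$. Here
$\epsilon$ is even, $X$ is an even copy of $\K[[t]]$, and $Y$ is an odd
copy. The nonzero brackets are given by $[\epsilon,d]=d$, by
$[\epsilon,y]=y$ for $y\in Y$, and by letting $[d,-]:X\to Y$ be the
identity of $\K[[t]]$. Put $L^n=t^nY$ for $n\ge1$. Then $L$ is complete
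and $H(L)=0$. However $D(L^1)=0$ while $B\supseteq Y$, so $D$ is not
strict. Hence no condition on $H(L)$ alone can replace (3).
\end{exm}

\section{The Base of the Miniversal Deformation}

We now ask which rings occur as bases. In this section all algebras of
parameters are even. The \emph{even quotient} of a formal base is its
quotient by the ideal generated by the odd elements. If the base carries
a miniversal deformation, then its even quotient carries one which is
miniversal among even algebras. The uniqueness argument of Theorem
\ref{main} applies to such deformations without change.

In the abstract setting there is no restriction on the base. In
particular, it need not be algebraic or convergent.

\begin{prop}\label{horner}
In characteristic zero, every algebra
$R=\K[[x_1,\dots,x_n]]/(f_1,\dots,f_m)$, where the $f_j$ have no constant
term, is the even quotient of the base of the miniversal deformation of a
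codifferential in a complete filtered Lie algebra of finite type.
\end{prop}
\begin{proof}
Write $f_j=\sum c_{j,w}x_w$, summing over the nonempty words $w$ in the
letters $1,\dots,n$. Let $L=\K\epsilon\oplus L'\oplus L''$, with
$\epsilon$ even. Here $L'$ is the odd product space with coordinates $s$,
$x_i$ and $u_{j,w}$, for $w$ nonempty. The space $L''$ is the even product
space with coordinates $z_{j,w}$, for all $w$. Filter $L$ by the length of
words. Let $[\epsilon,-]$ be $1$ on $L'$ and $2$ on $L''$, and let $L''$
commute with $L'\oplus L''$. Define the bracket on $L'$ by letting
$q:L'\to L''$ have the components
\[
z_{j,w}=su_{j,w}-\sum_i x_i(c_{j,wi}\,s+u_{j,wi}),
\qquad u_{j,\emptyset}=0.
\]
This is a Lie algebra of finite type with continuous bracket. Let $d$ be
the point of $L'$ with $s=1$ and all other coordinates zero.

Over an even algebra, $G(\A)$ acts on $d+\delta$ by rescaling. So each
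deformation is equivalent to a unique one with $s=1$, and this
normalization is compatible with surjections as required by (M2). Since
the $x_i$ lie in a nilpotent ideal, the equations $z_{j,w}=0$ with
$w\ne\emptyset$ have the unique solution
$u_{j,w}=\sum_{w'\ne\emptyset}c_{j,ww'}x_{w'}$. The remaining equations
become $f_j(x)=0$. Thus $R$ carries a deformation which is miniversal
among even algebras.
\end{proof}

For finite dimensional algebras the answer is more delicate. Let $\mu$ be
an associative or Lie structure on a finite dimensional ungraded space
$V$, and let $C$ be its Hochschild or Chevalley--Eilenberg complex with
coefficients in $V$. We consider the classical deformations $\mu+\delta$,
with $\delta\in C^2\otimes\m$, under the group $1+C^1\otimes\m$.
Properties (P1) and (P3) hold for them.

Let $\Sigma$ be a complement of $D(C^1)$ in $C^2$. Choose
$h:C^2\to C^1$ with kernel $\Sigma$, such that $Dh$ is the projection onto
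$D(C^1)$. Lemma \ref{slice} and the verification of (M1) and (M2) apply
verbatim. They show that the base $R(\mu)$ of the miniversal deformation
is the complete local ring at $\mu$ of the scheme of structures lying in
$\mu+\Sigma$.

Let $S$ be a finitely generated commutative ring and $\sigma:S\to\K$ a
homomorphism. Denote by $\hat S_\sigma$ the completion of $S\otimes\K$ at
the corresponding $\K$-point. Its morphisms to $\A$ are the lifts
$\tau:S\to\A$ of $\sigma$.

\begin{lma}\label{arith}
If $\K$ is algebraically closed, then $R(\mu)$ is isomorphic to some
$\hat S_\sigma$.
\end{lma}
\begin{proof}
Choose structure constants $\rho=(\rho_1,\dots,\rho_r)$ which map $D(C^1)$
isomorphically onto $\K^r$. The map $g\mapsto\rho(g\mu)$ is smooth on a
neighborhood of the identity in $GL(V)$. The image of this neighborhood
is open, so it contains a point $c=\rho(g\mu)$ whose coordinates are
algebraic over the prime field. Replace $\mu$ by $g\mu$. By smoothness at
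$g$, the map $\rho$ is still an isomorphism on the $r$-dimensional space
of coboundaries, so we may take $\Sigma=\ker\rho$.

Choose polynomials $F_i\in\Z[T]$ having $c_i$ as a simple root. Let $S$
be generated by the structure constants, subject to the identities of the
structure and to $F_i(\rho_i)=0$, and let $\sigma$ be given by $\mu$. For
a lift of $\sigma$, the last relations say exactly that $\rho=c$.
\end{proof}

For the converse, let $\K$ be any field and fix $S$ and $\sigma$. By
introducing a generator for each step in the evaluation of the relations,
we can present $S$ by generators $s_0,\dots,s_r$, the relations $s_0=0$
and $s_1=1$, and finitely many relations of the forms $s_k=s_i+s_j$ and
$s_k=s_is_j$.

In the projective plane with coordinates $(\xi,\eta,\zeta)$, consider the
points
\[
P_\xi=(1,0,0),\quad P_\eta=(0,1,0),\quad P_\Delta=(1,1,0),\quad
P_{ij}=(s_i,s_j,1),
\]
and the following lines, with the incidences listed.
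\[
\begin{array}{lll}
\ell_\infty: & \zeta=0 & P_\xi,\ P_\eta,\ P_\Delta\\
\ell_\Delta: & \eta-\xi=0 & P_\Delta\text{ and all }P_{ii}\\
\ell'_i: & \xi-s_i\zeta=0 & P_\eta\text{ and all }P_{ij}\\
\ell''_j: & \eta-s_j\zeta=0 & P_\xi\text{ and all }P_{ij}\\
\ell^+_j: & \eta-\xi-s_j\zeta=0 & P_\Delta,\ P_{0j},\text{ and }P_{ik}
\text{ for each relation }s_k=s_i+s_j\\
\ell^\times_j: & \eta-s_j\xi=0 & P_{00},\ P_{1j},\text{ and }P_{ik}
\text{ for each relation }s_k=s_is_j
\end{array}
\]
Points and lines are distinguished by their labels, even if they happen
to coincide. Let $I$ be the set of listed pairs $(P,\ell)$. Write $v_P$
for the displayed vectors and $\phi_\ell$ for the displayed linear forms.
Every homomorphism from $S$ to a ring gives a configuration over that
ring.

\begin{lma}\label{staudt}
Suppose that the configuration of $\sigma$ is lifted to $\mathbb P^2(\A)$
so that the incidences in $I$ are preserved. Then there are a unique lift
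$\tau:S\to\A$ of $\sigma$ and a unique element of $PGL_3(\A)$, congruent
to the identity, which carries the lifted configuration to that of
$\tau$.
\end{lma}
\begin{proof}
The points $P_\xi,P_\eta,P_{00},P_{11}$ form a projective frame, so a
unique transformation puts their lifts in standard position. Two points
which are distinct modulo $\m$ lie on a unique line, and dually. Hence
$\ell_\infty$, $\ell_\Delta$ and $P_\Delta$ are standard, and
$P_{ii}=(\tau_i,\tau_i,1)$ for unique elements $\tau_i$, with $\tau_0=0$
and $\tau_1=1$. We then find in turn that $\ell'_i$ and $\ell''_j$, the
points $P_{ij}$, and the lines $\ell^+_j$ and $\ell^\times_j$ are given by
the displayed formulas with $\tau_i$ in place of $s_i$. The remaining
incidences say that the $\tau_i$ satisfy the relations of $S$.
\end{proof}

We turn this configuration into an algebra. Take as \emph{vertices} two
symbols $o$ and $c$ together with all the points and lines, partially
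ordered by $o<P<c<\ell$. Let $\n=\bigoplus_{u<v}\n_{uv}$, where
$\n_{oc}=U=\K^3$, where $\n_{P\ell}=0$ for $(P,\ell)\in I$, and where
every other $\n_{uv}$ has one basis element $x_{uv}$. Put $x_{P\ell}=0$
for $(P,\ell)\in I$. With the coefficients evaluated by $\sigma$, define
\begin{equation}\label{prod}
\begin{aligned}
x_{oP}\,x_{Pc}&=v_P, & y\,x_{c\ell}&=\phi_\ell(y)\,x_{o\ell}\quad(y\in U),\\
x_{Pc}\,x_{c\ell}&=x_{P\ell}, &
x_{oP}\,x_{P\ell}&=\phi_\ell(v_P)\,x_{o\ell},
\end{aligned}
\end{equation}
and let all other products vanish. Associativity needs to be checked only
on the triples $(x_{oP},x_{Pc},x_{c\ell})$, where it is clear.

Let $E$ be spanned by orthogonal idempotents $e_u$, one for each vertex.
Let $\Lambda=E\oplus\n$ be the unital algebra in which
$e_u\n e_v=\n_{uv}$. Let $\g=\Lambda/\K1=\tor\oplus\n$, with the
commutator bracket, where $\tor=E/\K1$. It is a solvable Lie algebra. For
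a lift $\tau$ of $\sigma$, the formulas \eqref{prod} give a deformation
$\mu_\tau$ of $\Lambda$, and likewise of $\g$.

Let $C$ be the cochain complex of $\Lambda$ or of $\g$. Put $K^0=E$ or
$K^0=\tor$ respectively, and for $k\ge1$ put
\[
K^k=\bigoplus_{u_0<\cdots<u_k}
\Hom(\n_{u_0u_1}\otimes\cdots\otimes\n_{u_{k-1}u_k},\,\n_{u_0u_k}).
\]
We regard these as cochains in $C$ by extending them by zero, and in the
Lie case by antisymmetry.

\begin{lma}\label{reduce}
In the Lie case, assume that the characteristic is not $2$. Then $K$ is a
subcomplex of $C$, the map $H^2(K)\to H^2(C)$ is injective, and
$H^2(C/K)=0$.
\end{lma}
\begin{proof}
For $\Lambda$, the complex $K$ is the normalized Hochschild complex
relative to $E$. For a separable subalgebra, the inclusion of this
complex in the full Hochschild complex is a quasi-isomorphism \cite{gs}.
This proves the lemma in the associative case.

For $\g$, let $\Gamma$ be the lattice of integer combinations of the
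symbols $\varepsilon_u$ whose coefficients have sum zero. Grade $\g$ by
giving $\tor$ weight $0$ and $\n_{uv}$ weight
$\varepsilon_u-\varepsilon_v$. Call the weights of $\n$ roots. The complex
splits as $C=\bigoplus_{\gamma\in\Gamma}C_\gamma$, and $\tor$ acts on
$C_\gamma$ by the image of $\gamma$ in $\tor^*=\Gamma\otimes\K$. If this
image is nonzero, then $C_\gamma$ is acyclic by Cartan's homotopy
formula.

Suppose that the characteristic is $p\ge3$ and that
$0\ne\gamma\in p\Gamma$. The absolute values of the coordinates of
$\gamma$ have sum at least $2p$. A weight of $C^2$ has the form
$\alpha-\alpha'-\alpha''$, where each term is zero or a root, so for it
this sum is at most $6$. Equality with $\gamma$ would force $p=3$ and
$\alpha=-\alpha'\ne0$, which is impossible. Thus $H^2(C_\gamma)=0$ for all
$\gamma\ne0$.

A nonempty sum of roots is never zero. It equals
$\varepsilon_u-\varepsilon_v$ only if the roots form a directed path from
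$u$ to $v$. Therefore $K$ consists of the cochains of weight zero which
vanish whenever an argument lies in $\tor$. By Cartan's formula it is a
subcomplex. The elements of $\tor^*$ are closed forms on $\g$, so
$C_0=\bigwedge\tor^*\otimes K$ as complexes, with zero differential on the
first factor. Thus $K$ is a direct summand of $C$, and
\[
H^2(C/K)=\tor^*\otimes H^1(K)\ \oplus\
\textstyle\bigwedge^2\tor^*\otimes H^0(K).
\]

Now $H^0(K)=0$, because $\n_{ov}\ne0$ for all $v\ne o$. A cocycle
$\theta\in K^1$ is a derivation of $\n$ which preserves each $\n_{uv}$. By
\eqref{prod}, every $v_P$ is an eigenvector of $\theta$. These vectors
include a projective frame, so $\theta$ is a scalar on $U$. Hence $\theta$
is a scalar $\theta_{uv}$ on each nonzero $\n_{uv}$. The first three
formulas in \eqref{prod} give $\theta_{uv}=\theta_{ov}-\theta_{ou}$, where
$\theta_{oo}=0$. So $\theta$ is the bracket with an element of $\tor$, and
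$H^1(K)=0$.
\end{proof}

Call a deformation \emph{graded} if it lies in $K^2\otimes\m$, and call a
change of basis graded if it lies in $1+K^1\otimes\m$. A graded
deformation is given by formulas
\[
\begin{aligned}
x_{oP}\,x_{Pc}&=v'_P, & y\,x_{c\ell}&=\phi'_\ell(y)\,x_{o\ell},\\
x_{Pc}\,x_{c\ell}&=a_{P\ell}\,x_{P\ell}, &
x_{oP}\,x_{P\ell}&=b_{P\ell}\,x_{o\ell},
\end{aligned}
\]
with $a_{P\ell}\in1+\m$. Associativity, or the Jacobi identity, says that
$\phi'_\ell(v'_P)$ is $0$ for $(P,\ell)\in I$ and is
$a_{P\ell}b_{P\ell}$ otherwise. In particular, a graded deformation
determines a lifted configuration as in Lemma \ref{staudt}.

Use that lemma to change the basis of $U\otimes\A$. Then rescale
$x_{oP}$, $x_{o\ell}$ and $x_{P\ell}$ so that $v'_P$ and $\phi'_\ell$ take
their standard forms and $a_{P\ell}=1$. The result is $\mu_\tau$. A graded
change of basis moves the configuration only by a projective
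transformation, so $\tau$ is unique. If the deformation was already of the
form $\mu_{\bar\tau}$ modulo an ideal, then all these changes can be taken
to be trivial modulo that ideal.

We claim that the family $\mu_\tau$, with base $\hat S_\sigma$, is
miniversal. Let $\B\to\A$ be a surjection whose kernel $N$ is killed by
the maximal ideal $\m$ of $\B$. Let $\delta$ be a deformation over $\B$
whose image is $\mu_{\bar\tau}$. Write $\delta=\delta_0+\beta$ with
$\delta_0\in K^2\otimes\m$ and $\beta\in C^2\otimes N$. By (P1),
\[
D\beta=-\Phi(\delta_0)\in K^3\otimes N.
\]
Since $H^2(C/K)=0$, we have
$\beta\in K^2\otimes N+D(C^1\otimes N)$. By (P3), an equivalence which is
trivial over $\A$ makes $\delta$ graded, and a second one brings it to the
form $\mu_\tau$, with $\tau$ lifting $\bar\tau$. By induction, the
analogue of Lemma \ref{slice} holds for the set of all $\mu_\tau$. As
before, this gives (M2), and with it the surjectivity in (M1).

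Finally, suppose that $\mu_\tau$ and $\mu_{\tau'}$ are equivalent over an
infinitesimal algebra. Since $H^2(K)\to H^2(C)$ is injective, they differ
by a graded change of basis, so $\tau=\tau'$. This completes the proof of
the claim. Together with Lemma \ref{arith}, it gives the following
theorem.

\begin{thm}\label{bases}
Let $\K$ be a field, $S$ a finitely generated commutative ring, and
$\sigma:S\to\K$ a homomorphism. Then $\hat S_\sigma$ is the base of the
miniversal deformation of a finite dimensional unital associative
algebra. If the characteristic is not $2$, it is also the base of the
miniversal deformation of a finite dimensional solvable Lie algebra. If
$\K$ is algebraically closed, no other rings occur as such bases for
finite dimensional associative or Lie algebras.
\end{thm}

The same rings appear when $\Lambda$ is deformed as an $A_\infty$ algebra.
Since $K^k=0$ for $k\ge4$, the odd part of $H(L)$ is just $H^2(C)$. Choose
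$\pi$ and $h$ to be homogeneous. Over an even algebra, the elements
$\delta(x)$ of Lemma \ref{kur} then lie in $C^2\otimes\m$. So the even
quotient of the base \eqref{base} is $\hat S_\sigma$.

\begin{cor}
Over every field there is a finite dimensional unital associative algebra
$\Lambda$ with $\dim H^2(\Lambda,\Lambda)=1$, all of whose deformations
over $\K[[T]]$ are trivial.
\end{cor}
\begin{proof}
Take $S=\Z[t]/(t^2)$. The base is $\K[t]/(t^2)$. Its tangent space has
dimension one, and its only morphism to $\K[[T]]$ is the augmentation.
\end{proof}

With the presentation by $s_0,s_1,s_2$ and the relation $s_0=s_2s_2$, the
configuration has $12$ points, $14$ lines and $44$ listed incidences, and
$\Lambda$ has dimension $207$. No attempt has been made to minimize this.

Theorem \ref{main} settles the existence question in the filtered
setting, but the description of the bases is not complete in every case.
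We have not realized the rings $\hat S_\sigma$ by Lie algebras in
characteristic $2$, nor classified the bases over fields which are not
algebraically closed. We also do not know whether a nonalgebraic
Noetherian ring, of the kind allowed by Proposition \ref{horner}, can
arise from an infinity structure on a finite dimensional space.

\begin{thebibliography}{99}

\bibitem{cp} R. Carles and T. Petit, \emph{Versal deformations and
versality in central extensions of Jacobi's schemes}, arXiv:1009.0696.

\bibitem{em} I. Emmanouil, \emph{Mittag-Leffler condition and the
vanishing of $\varprojlim^1$}, Topology \textbf{35} (1996), 267--271.

\bibitem{fi} A. Fialowski, \emph{Deformations of Lie algebras}, Math.
USSR-Sb. \textbf{55} (1986), 467--473.

\bibitem{ff} A. Fialowski and D. Fuchs, \emph{Construction of miniversal
deformations of Lie algebras}, J. Funct. Anal. \textbf{161} (1999),
76--110.

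\bibitem{fp} A. Fialowski and M. Penkava, \emph{Deformation theory of
infinity algebras}, J. Algebra \textbf{255} (2002), 59--88;
arXiv:math/0101097.

\bibitem{fp2} A. Fialowski and M. Penkava, \emph{Examples of miniversal
deformations of infinity algebras}, arXiv:math/0510325.

\bibitem{gs} M. Gerstenhaber and S. D. Schack, \emph{Relative Hochschild
cohomology, rigid algebras, and the Bockstein}, J. Pure Appl. Algebra
\textbf{43} (1986), 53--74.

\bibitem{gm} W. M. Goldman and J. J. Millson, \emph{The homotopy
invariance of the Kuranishi space}, Illinois J. Math. \textbf{34} (1990),
337--367.

\bibitem{gr} B. I. Gray, \emph{Spaces of the same $n$-type, for all $n$},
Topology \textbf{5} (1966), 241--243.

\bibitem{hi} V. Hinich, \emph{DG coalgebras as formal stacks}, J. Pure
Appl. Algebra \textbf{162} (2001), 209--250.

\bibitem{km} M. Kapovich and J. J. Millson, \emph{On representation
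varieties of Artin groups, projective arrangements and the fundamental
groups of smooth complex algebraic varieties}, Publ. Math. IH\'ES
\textbf{88} (1998), 5--95.

\bibitem{ko} M. Kontsevich, \emph{Deformation quantization of Poisson
manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{ku} M. Kuranishi, \emph{On the locally complete families of
complex analytic structures}, Ann. of Math. \textbf{75} (1962), 536--577.

\bibitem{lv} S. H. Lee and R. Vakil, \emph{Mn\"ev--Sturmfels universality
for schemes}, arXiv:1202.3934.

\bibitem{ma} M. Manetti, \emph{Deformation theory via differential graded
Lie algebras}, arXiv:math/0507284.

\bibitem{mar} S. Marlasca Aparicio, \emph{Nilpotent deformation theory via
ultrasolid algebra}, arXiv:2610.20801.

\bibitem{mn} N. E. Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
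varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988,
527--543.

\bibitem{nr} A. Nijenhuis and R. W. Richardson, \emph{Cohomology and
deformations in graded Lie algebras}, Bull. Amer. Math. Soc. \textbf{72}
(1966), 1--29.

\bibitem{ri} R. W. Richardson, \emph{On the rigidity of semi-direct
products of Lie algebras}, Pacific J. Math. \textbf{22} (1967), 339--344.

\bibitem{sc} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer.
Math. Soc. \textbf{130} (1968), 208--222.

\bibitem{va} R. Vakil, \emph{Murphy's law in algebraic geometry:
badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006),
569--590.

\end{thebibliography}

\end{document}
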